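\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Gg}{\mathbb G}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Es}{\mathscr E}
\newcommand{\Ds}{\mathscr D}
\newcommand{\ec}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generic existence of Radner equilibria with counterparty risk:\\
a default-density approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
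We study a continuous-time exchange economy in which Brownian risks are traded but the default of a counterparty cannot be insured. The agents have arbitrary utility functions on the real line with absolute risk aversion bounded above and away from zero. They receive bounded path-dependent endowments and hold their own beliefs about the drift. We prove that an exact Radner equilibrium exists for a residual set of endowments and beliefs, on any horizon and without smallness or Markov assumptions. The proof splits the economy into complete after-default economies and a forward-backward system before default. An example with three agents shows that the exceptional set can be nonempty.
\end{abstract}

\section{Introduction}

Existence of equilibrium in incomplete markets is well understood on a finite event tree. With short-lived assets an equilibrium always exists \cite[Proposition 25.1]{MQ}. With general assets it can fail to exist, as Hart \cite{Ha} showed, but it exists for generic economies by the theorem of Duffie and Shafer \cite{DS}. Finding a comparable theorem in continuous time is a long-standing problem, recorded in \cite{AR}, \cite{ESX} and \cite{GLL}.

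The basic continuous-time model is that of \v Zitkovi\'c \cite{Zi}, where a Brownian motion is traded and a default time is not. He proved existence for exponential utilities, smooth Markovian endowments and a short horizon. For uninsurable Brownian risk, existence was obtained under smallness conditions by Choi and Larsen \cite{CL} and by Kardaras, Xing and \v Zitkovi\'c \cite{KXZ}. Global Markovian results are due to Xing and \v Zitkovi\'c \cite{XZ}, Weston and \v Zitkovi\'c \cite{WZ}, and Escauriaza, Schwarz and Xing \cite{ESX}. All these works use exponential or cash-invariant preferences, for which prices do not depend on the distribution of wealth. Results with wealth effects concern special models, such as the two-agent economies with limited participation of \cite{BC} and \cite{GLL}.

In this paper we solve the existence problem in the default model for utilities with wealth effects. We allow any number of agents and Brownian motions, any horizon, a stochastic default intensity and path-dependent data. The only condition on the utilities is that absolute risk aversion be bounded above and away from zero. We prove that the economies with an equilibrium contain a dense $G_\delta$ subset of the space of endowments and beliefs (Theorem \ref{main}). We also show that they need not fill the space, although the assets are short-lived (Theorem \ref{counter}). To our knowledge, Theorem \ref{main} is the first generic existence theorem for a continuous-time incomplete market with wealth effects.

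Our starting point is the decomposition introduced by Jiao and Pham \cite{JP} for a single investor. Using the conditional density of the default time, they separate the problem into a complete-market problem after default and a global problem before default, both in the Brownian filtration. Applied to a whole economy, this gives a finite-dimensional equilibrium problem after default and a forward-backward system before default. It also isolates two difficulties. The after-default equilibrium is not unique and cannot in general be chosen continuously, and the forward equation is degenerate. We treat the first by a small transfer that oscillates with the default date, and the second by a small oscillating disagreement about the drift. At high frequency, both perturbations act as independent noises. They force all approximate equilibria of nearby economies to be close to each other, and Baire's theorem then gives exact equilibria.

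Several ingredients come from earlier work. We parametrize allocations by the weights of Negishi \cite{Ne}, which become stochastic under incompleteness \cite{CH} or disagreement \cite{Ba}. We use Sard's theorem as Debreu \cite{De} did. Solving a forward-backward system through a decoupling function, made regular by a nondegenerate noise, is the method of Ma, Protter and Yong \cite{MPY} and Delarue \cite{Del}. The category argument follows the pattern of Lasota and Yorke \cite{LY} for differential equations in Banach spaces; see \cite{BMO} for backward equations.

Section 2 describes the economy. Section 3 reduces the equilibrium problem to its after-default and before-default parts. Section 4 treats these two parts, proves generic existence and ends with the example. Section 5 concludes.

\section{The conditional density model for the economy}

We fix a horizon $T<\infty$ and a constant $K>1$, both arbitrary. Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\Gc,\Pp)$, with augmented filtration $\Ff=(\Fc_t)$. The default time $\tau$ satisfies the density hypothesis
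\[
\text{\bf (DH)}\qquad
\Pp[\tau\in d\theta\,|\,\Fc_T]=\lambda_\theta\,e^{-\int_0^\theta\lambda_t dt}\,d\theta,\qquad 0\le\theta\le T,
\]
where $\lambda$ is $\Ff$-predictable with values in $[1/K,K]$. The agents observe the usual augmentation $\Gg=(\Gc_t)$ of the filtration generated by $W$ and $D_t=1_{\tau\le t}$.

We use the following standard facts, see \cite{EJJ} and \cite{Ku}. The process $W$ is a $\Gg$-Brownian motion, and $\tilde D_t=D_t-\int_0^{t\wedge\tau}\lambda_\theta d\theta$ is a $\Gg$-martingale. Every $\Gg$-local martingale is a constant plus stochastic integrals with respect to $W$ and $\tilde D$. A $\Gg$-predictable process $\beta$ and a $\Gc_T$-measurable variable $E$ can be written as
\[
\beta_t=\beta^\Ff_t1_{t\le\tau}+\beta^d_t(\tau)1_{t>\tau},\qquad
E=E^\Ff1_{\tau>T}+E^d(\tau)1_{\tau\le T}.
\]
Here $\beta^\Ff$ and $\beta^d(\theta)$ are $\Ff$-predictable, $E^\Ff$ and $E^d(\theta)$ are $\Fc_T$-measurable, and the dependence on $\theta$ is measurable. If $E$ is integrable, then $\Ee[E|\Gc_\tau]=\Ee[E^d(\theta)|\Fc_\theta]_{\theta=\tau}$ on $\{\tau\le T\}$.

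Let $\Lc$ be the space of $\R^d$-valued $\Gg$-predictable processes $\pi$ such that $\int_0^T|\pi_t|^2dt$ has moments of all orders. The market consists of a bond equal to one and $d$ assets in zero net supply, with
\[
dS_t=\mu_t\,dt+dW_t,\qquad S_0=0.
\]
As in \cite{Zi}, $S$ stands for a sequence of short-lived contracts paying $dW_t$, and the market price of risk $\mu\in\Lc$ is the unknown. No contract pays at the default.

There are $I\ge2$ agents. Agent $i$ has a utility function $U_i\in C^2(\R)$ with
\begin{equation}\label{ra}
U_i'>0,\qquad 1/K\le -U_i''/U_i'\le K .
\end{equation}
She receives a $\Gc_T$-measurable endowment $E^i$ with $|E^i|\le K$. She believes that $W$ has drift $\beta^i$, a $\Gg$-predictable process with $|\beta^i|\le K$. Her subjective probability thus has the density process $\rho^i=\mathcal E(\int\beta^i\cdot dW)$. An \emph{equilibrium} is a family $\mu,\pi^1,\dots,\pi^I\in\Lc$ such that $\sum_i\pi^i=0$ and each $\pi^i$ maximizes
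\[
\Ee\Big[\rho^i_T\,U_i\Big(\int_0^T\pi_t\cdot dS_t+E^i\Big)\Big]\qquad\text{over }\pi\in\Lc .
\]

The utilities are fixed. We call $\ec=(E^i,\beta^i)_{i\le I}$ an \emph{economy}. The set $\Es$ of economies is a complete separable metric space for
\[
\|\ec-\ec'\|=\Ee|E-E'|+\Ee\int_0^T|\beta_t-\beta'_t|\,dt .
\]
Unless stated otherwise, constants depend only on $K,T,I,d$, and $C$ may change from line to line. For processes, ``a.e.''\ and ``in measure'' refer to $dt\otimes d\Pp$.

\section{Decomposition of the equilibrium problem}

We first parametrize the efficient allocations. Let $H=\{x\in\R^I:\sum_ix^i=0\}$ and $\one=(1,\dots,1)$. Put $\ell_i=-\log U_i'$, so that $1/K\le\ell_i'\le K$, and write $\ell(y)=(\ell_i(y^i))_i$. For logarithmic weights $z\in\R^I$ and endowments $e\in\R^I$, the equations
\[
\ell_i(c^i)=z^i-s\quad(i\le I),\qquad \textstyle\sum_ic^i=\sum_ie^i
\]
have a unique solution $s(z,e)\in\R$, $c(z,e)\in\R^I$. These functions are $C^1$ and Lipschitz. Adding $a\one$ to $z$ adds $a$ to $s$ and leaves $c$ unchanged. We collect the state price and the value of the net trades in
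\[
\Phi(z,e)=\exp(s(z,e))\,\big(1,\;c(z,e)-e\big)\in\R\times H .
\]
Set $\bar s(z)=s(z,0)$ and $\bar x(z)=c(z,0)$. For $y\in H$ we have $\bar s(\ell(y))=0$ and $\bar x(\ell(y))=y$.

Since $\Phi$ is unbounded, we measure a vector $P=(\xi,V)\in\R\times H$ in the norms
\[
|P|_z=e^{-\bar s(z)}\big(|\xi|+|V-\xi\,\bar x(z)|\big),\qquad z\in\R^I .
\]
The Lipschitz property of $s$ and $c$ gives, for $\max_i|e^i|\le K$,
\begin{equation}\label{norm}
|P|_z\le e^{C|z-z'|}|P|_{z'},\qquad |\Phi(z,e)|_z+|\nabla_z\Phi(z,e)|_z\le C .
\end{equation}

\begin{Lem}\label{basic}
Let $\zeta,e$ be random vectors in $\R^I$ with $\max_i|e^i|\le K$ and $\Ee[e^{a|\zeta|}]\le C_a<\infty$ for all $a>0$. Write $\Ee[\Phi(z+\zeta,e)]=e^{\sigma(z)}(1,x(z))$. Then $\sigma-\bar s$ and $x-\bar x$ are $C^1$. They and their gradients are bounded by a constant depending only on $K$, $I$ and $(C_a)$.
\end{Lem}

\begin{proof}
By \eqref{norm} we may differentiate under the expectation, and both the expectation and its gradient are bounded in $|\cdot|_z$. Jensen's inequality gives $\sigma\ge\bar s-C$. The bounds on $\sigma-\bar s$ and $x-\bar x$ follow. The gradient of the expectation is $e^\sigma(\nabla\sigma,\,x\nabla\sigma+\nabla x)$, which gives the remaining bounds.
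\end{proof}

We shall apply this lemma to regular conditional distributions.

After a default at time $\theta$ the market is complete, and the weights move only through the beliefs. Let $R^d(\theta)$ be the vector with components $\int_\theta^T\beta^{i,d}_t(\theta)\cdot dW_t-\frac12\int_\theta^T|\beta^{i,d}_t(\theta)|^2dt$. For $y\in H$ define
\begin{equation}\label{after}
e^{\sigma_\theta(y)}\big(1,x_\theta(y)\big)=\Ee\big[\Phi\big(\ell(y)+R^d(\theta),E^d(\theta)\big)\,\big|\,\Fc_\theta\big].
\end{equation}
We use a regular conditional distribution on $[0,T]\times\Omega$ given the $\Ff$-predictable $\sigma$-field. The \emph{after-default problem}, for a wealth distribution $X\in H$, is to solve $x_\theta(y)=X$. By Lemma \ref{basic}, the functions $\sigma_\theta$ and $x_\theta-\mathrm{id}$ are $C^1$, bounded by a constant $C_1$, and $C_1$-Lipschitz.

Before default the weights have an additional drift. Let $R^i_t=\int_0^t\beta^{i,\Ff}_\theta\cdot dW_\theta-\frac12\int_0^t|\beta^{i,\Ff}_\theta|^2d\theta$. Given $y_*\in H$ and a bounded $\Ff$-predictable $\R^I$-valued process $\kappa$, set
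\begin{equation}\label{before}
z_t=\ell(y_*)+R_t+\int_0^t\kappa_\theta\,d\theta,\qquad
P_t=\xi_t(1,X_t)=\Ee\big[\Phi(z_T,E^\Ff)\,\big|\,\Fc_t\big].
\end{equation}
The process $X$ is the wealth distribution before default. For $P=\xi(1,X)$ with $\xi>0$, we write
\[
q(z,P)=\ell(X)+(\log\xi)\one-z .
\]

The next theorem links the two problems. It allows a factor $\chi$ in front of the intensity, which will serve as a truncation.

\begin{Thm}\label{dec}
Let $z,P$ be given by \eqref{before}. Let $y$ and $\chi$ be $\Ff$-predictable, with values in $H$ and $[0,1]$. Put $m^i_t=\exp(\sigma_t(y_t)-\ell_i(y^i_t))$, and suppose that a.e.
\begin{equation}\label{system}
x_t(y_t)=X_t,\qquad \kappa^i_t=\lambda_t\chi_t\big(m^i_t\,e^{z^i_t}/\xi_t-1\big),\quad i\le I .
\end{equation}
\begin{enumerate}
\item[(1)] We have $|q(z_t,P_t)|\le C_0$ for all $t$, where $C_0$ depends only on $K,T,I,d$.
\item[(2)] If $\chi=1$ and $X_0=0$, then the economy has an equilibrium.
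\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $G_t=\exp(-\int_0^t\lambda_\theta\chi_\theta d\theta)$. The process $G_te^{R^i_t-z^i_t}$ is bounded and absolutely continuous. By \eqref{system} its derivative is $-\lambda_t\chi_tG_te^{R^i_t}m^i_t/\xi_t$. We multiply it by the square-integrable martingale $P$ and integrate by parts:
\begin{equation}\label{ibp}
\xi_te^{-z^i_t}(1,X_t)=\Ee\Big[\int_{[t,T]}e^{R^i_\theta-R^i_t}\,m^i_\theta\,(1,X_\theta)\,\nu(d\theta)\,\Big|\,\Fc_t\Big].
\end{equation}
Here $\nu(d\theta)=(\lambda_\theta\chi_\theta G_\theta\,d\theta+G_T\delta_T(d\theta))/G_t$ is a probability, and at the terminal date we redefine $m^i_T=U_i'(X^i_T+E^{i,\Ff})$.

Fix $t$, and let $\bar\Ee$ denote the double average in \eqref{ibp}. Put
\[
\varrho^i=e^{R^i_\theta-R^i_t},\qquad \Delta=X_\theta-X_t,\qquad n^i=m^i_\theta/U_i'(X^i_t),\qquad q=q(z_t,P_t).
\]
Then \eqref{ibp} gives $e^{q^i}=\bar\Ee[\varrho^in^i]$ and $\bar\Ee[\varrho^in^i\Delta^i]=0$. Since $\sigma_\theta$, $y_\theta-X_\theta$ and $E^\Ff$ are bounded,
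\[
\big|\log n^i+\ell_i(X^i_t+\Delta^i)-\ell_i(X^i_t)\big|\le C .
\]
In particular $(1+\Delta^i)n^i\le C$. Since $\beta$ is bounded, Doob's inequality gives $\bar\Ee[\varrho^i+1/\varrho^i]\le C$. Hence
\[
e^{q^i}=\bar\Ee\big[\varrho^in^i(1+\Delta^i)\big]\le C .
\]
By Markov's inequality, the events $\{\varrho^j<1/a\}$ and $\{\varrho^j\ge1/a,\ \Delta^j<-a\}$ have probability at most $C/a$ and $Cae^{-a/K}$. For a large constant $a$, we thus have $\varrho^j\ge1/a$ and $\Delta^j\ge-a$ for all $j$, with probability at least $1/2$. On this event $\Delta^i\le Ia$, because $\Delta\in H$. This gives $e^{q^i}\ge1/C$. None of these constants depends on $\kappa$, $\chi$ or $y_*$.

(2) Define $\hat P_t=\hat\xi_t(1,\hat X_t)$ by $\hat P_t=P_t$ for $t<\tau$, and
\[
\hat P_t=\xi_\tau e^{-\sigma_\tau(y_\tau)}\,\Ee\big[\Phi(\ell(y_\tau)+R^d(\tau),E)\,\big|\,\Gc_t\big],\qquad \tau\le t\le T .
\]
By \eqref{after} and \eqref{system}, $\hat P_\tau=P_\tau$ on $\{\tau\le T\}$. So $\hat P$ is a $\Gg$-martingale without a jump at $\tau$, hence a stochastic integral with respect to $W$. Define $\mu$ by $d\hat\xi=-\hat\xi\,\mu\cdot dW$. It\^o's formula and $X_0=0$ give $\hat X^i=\int\pi^i\cdot dS$ for some $\pi^i$, and $\sum_i\pi^i=0$ because $\hat X\in H$.

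The variables $\sup_t|z_t|$ and $|R^d(\tau)|$ have all exponential moments. By Lemma \ref{basic}, $y_\tau-\bar x(z_\tau)$ is bounded. Therefore $\hat P_T$ and $1/\hat\xi_T$ have moments of all orders. The Doob and Burkholder--Davis--Gundy inequalities then give $\mu,\pi^i\in\Lc$.

Let $c^i=\hat X^i_T+E^i$. The definition of $\Phi$ and \eqref{system} give, both on $\{\tau>T\}$ and on $\{\tau\le T\}$,
\[
\rho^i_TU_i'(c^i)=\hat\xi_TL^i_T,\qquad
L^i_t=\exp\Big(-\ell_i(y^i_*)-\int_0^{t\wedge\tau}\kappa^i_\theta d\theta\Big)\big(1+D_t\,\kappa^i_\tau/\lambda_\tau\big).
\]
We have $dL^i=L^i_-(\kappa^i/\lambda)\,d\tilde D$, so $L^i$ is a bounded martingale of finite variation. For $\pi\in\Lc$, the process $\hat\xi\int\pi\cdot dS$ is a continuous square-integrable martingale. Its product with $L^i$ is therefore a martingale, and $\Ee[\rho^i_TU_i'(c^i)\int_0^T\pi\cdot dS]=0$. Applying this to $\pi-\pi^i$ and using the concavity of $U_i$, we see that $\pi^i$ is optimal.
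\end{proof}

\begin{Rem}
Equations \eqref{before} and \eqref{system} form the global before-default problem. As in \cite{JP}, it lives in the Brownian filtration and takes the after-default solution as an input. It is a fixed point problem for the adapted process $\kappa$, and the bound (1) gives no strong compactness for such processes.
\end{Rem}

\section{Solution to the equilibrium problem}

The main result of the paper is the following.

\begin{Thm}\label{main}
For all utility functions satisfying \eqref{ra}, there is a dense $G_\delta$ subset of $\Es$ in which every economy has an equilibrium.
\end{Thm}

We prove it in the first two subsections. The third shows that the subset cannot be replaced by $\Es$.

\subsection{The after-default equilibrium problem}

Let $\Ac$ be the set of triples $A=(\lambda,\sigma,x)$, with $\lambda\in[1/K,K]$, $\sigma:H\to\R$ and $x:H\to H$, such that $\sigma$ and $x-\mathrm{id}$ are $C_1$-Lipschitz and bounded by $C_1+1$. It is compact for locally uniform convergence. We choose a metric $d_\Ac(A,A')$ for this topology that depends only on $A-A'$.

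Each economy defines an $\Ff$-predictable process $A_t=(\lambda_t,\sigma_t,x_t)$ in $\Ac$. If $\ec'\to\ec$, then
\begin{equation}\label{cont}
\Ee\int_0^Td_\Ac(A'_t,A_t)\,dt+\Ee\sup_t|R'_t-R_t|+\Ee|E'^{\,\Ff}-E^\Ff|\longrightarrow0 .
\end{equation}
Indeed, the density in (DH) and the survival probability are bounded below, so the before-default and after-default parts of the data converge in measure. The right side of \eqref{after} then converges in $L^1(d\theta\otimes d\Pp)$ for each $y$. This suffices because the functions in $\Ac$ are equi-Lipschitz.

For $(A,X)\in\Ac\times H$, the set $\{y:x(y)=X\}$ is compact, lies within $C_1+1$ of $X$, and is nonempty by Brouwer's theorem. Given $p\in H$, let $Y(A,X)$ be the point of this set that minimizes $p\cdot y$, with ties broken lexicographically. The map $Y$ is Borel.

Fix a countable dense set $\Ds\subset\Es$ of economies in each of which $|E^i|$ and $|\beta^i|$ are bounded by a constant strictly less than $K$.

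\begin{Lem}\label{sard}
One can choose $p$ so that, for every economy in $\Ds$, the map $Y$ is continuous at $(A_t(\omega),X)$ for $dt\otimes d\Pp\otimes dX$-almost every $(t,\omega,X)$.
\end{Lem}

\begin{proof}
The map $x_t:H\to H$ is $C^1$ and proper. By Sard's theorem, almost every $X$ is a regular value, and so has finitely many preimages. For almost every $p$, the function $y\mapsto p\cdot y$ separates these preimages. By Fubini's theorem, one $p$ does so for almost every $(t,\omega,X)$ and every economy in $\Ds$.

At such a point, let $(A',X')\to(A_t,X)$. By compactness, the solutions of $x'(y)=X'$ approach the set of preimages. Each preimage has local degree $\pm1$, so it is approached by solutions. Hence the minimizers converge.
\end{proof}

We fix such a $p$ from now on. We next define the perturbed economies. Fix $\ec\in\Ds$, and $\eps\in(0,1]$ such that $|E^i|,|\beta^i|\le K-\eps$. Choose:
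\begin{itemize}
\item a smooth probability density $\gamma$ on $H$, supported in the ball of radius $\eps$;
\item a $1$-periodic Borel function $\eta:\R\to H$, with $|\eta|\le\eps$, whose law under Lebesgue measure on $[0,1]$ has density $\gamma$;
\item $1$-periodic functions $r^1,\dots,r^I$ with values $\pm1$, orthogonal on $[0,1]$ to each other and to the constants (Rademacher functions).
\end{itemize}
For $h=T/J$, with $J$ a power of two, let $\ec^h\in\Es$ be the economy
\begin{equation}\label{pert}
E^h=E+\eta(\tau/h)1_{\tau\le T},\qquad
\beta^{h,i}_t=\beta^i_t+\eps\,r^i(t/h)1_{t\le\tau}\,(1,0,\dots,0).
\end{equation}
Then $\|\ec^h-\ec\|\le C\eps$. Its process $A^h_t$ is obtained from $A_t$ by replacing $x_t$ with $x_t-\eta(t/h)$.

Let $t_k=kh$ and $\Wc_k=\sigma(W_{t_1},\dots,W_{t_k})$. Simple predictable processes built from dyadic times and cylinder sets are dense for convergence in measure. So we can choose, for each $h$, $\Wc_k$-measurable variables $\hat A_k\in\Ac$ and $\hat\beta_k$, and a $\Wc_J$-measurable $\hat E$, with $|\hat\beta^i_k|,|\hat E^i|\le K$, such that as $h\to0$
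\[
\hat A_k\to A_t,\quad \hat\beta_k\to\beta^\Ff_t\quad\text{in measure},\qquad \hat E\to E^\Ff\quad\text{in probability}.
\]
When $t$ and $k$ appear together, $k$ is the index with $t_k<t\le t_{k+1}$.

The oscillating transfer lets us treat $Y$ as if it were continuous.

\begin{Lem}\label{aver}
For each $h$, let $(\tilde A_t,\tilde X_t)$ be a measurable process in $\Ac\times H$, and let $\hat X_k$, $k<J$, be random points of $H$. Suppose that the step processes $\hat X_k$ are bounded in measure, and that $d_\Ac(\tilde A_t,A_t)+|\tilde X_t-\hat X_k|\to0$ in measure as $h\to0$. Then
\[
Y\big(\tilde A_t,\tilde X_t+\eta(t/h)\big)-Y\big(\hat A_k,\hat X_k+\eta(t/h)\big)\longrightarrow0\quad\text{in measure}.
\]
\end{Lem}

\begin{proof}
Let $O_\delta(A,X)$ be the oscillation of $Y$ on the open ball of radius $\delta$ around $(A,X)$, truncated at $1$. It is lower semicontinuous. Fix $\delta,a>0$. Outside a set whose measure tends to zero, the norm of the difference, truncated at $1$, is at most $O_\delta(\hat A_k,\hat X_k+\eta(t/h))$. On $\{|\hat X_k|\le a\}$,
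\[
\int_{t_k}^{t_{k+1}}O_\delta\big(\hat A_k,\hat X_k+\eta(t/h)\big)dt\le h\|\gamma\|_\infty\int_{|X|\le a+1}O_\delta(\hat A_k,X)\,dX .
\]
Moreover $O_\delta(\hat A_k,X)\le O_{2\delta}(A_t,X)$ when $d_\Ac(\hat A_k,A_t)<\delta$. So the integral of the truncated difference over $\{|\hat X_k|\le a\}$ has upper limit at most
\[
\|\gamma\|_\infty\,\Ee\int_0^T\!\!\int_{|X|\le a+1}O_{2\delta}(A_t,X)\,dX\,dt .
\]
This tends to zero with $\delta$, by Lemma \ref{sard}. We finish by letting $a\to\infty$.
\end{proof}

\subsection{The global before-default equilibrium problem}

Fix a Lipschitz function $\chi:\R^I\to[0,1]$, equal to $1$ for $|q|\le C_0$ and to $0$ for $|q|\ge C_0+1$. For $A=(\lambda,\sigma,x)\in\Ac$, $P=\xi(1,X)$ with $\xi>0$, and $\eta\in H$ with $|\eta|\le1$, define
\[
b^i(A,z,P,\eta)=\lambda\,\chi(q)\Big(\exp\big(\sigma(y)-\ell_i(y^i)+\ell_i(X^i)-q^i\big)-1\Big),
\]
where $q=q(z,P)$ and $y=Y(A,X+\eta)$. Put $b=0$ if $\xi\le0$. Since $|y-X|\le C_1+2$, we have $|b|\le\Lambda$ for a constant $\Lambda$. For $\eta=0$, this is the right side of the second equation in \eqref{system}.

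By Lemma \ref{basic}, there is a constant $C_2$ such that $|X_0-y_*|\le C_2$ in \eqref{before} whenever $|\kappa|\le\Lambda$. A \emph{candidate} is a triple $(\ec',y_*,\kappa)$, with $\ec'\in\Es$, $|y_*|\le C_2$, and $\kappa$ an $\Ff$-predictable process with $|\kappa|\le\Lambda$. It determines $z,P,X$ by \eqref{before} in the economy $\ec'$, and we set $y_t=Y(A'_t,X_t)$. Its \emph{defect} is
\[
\sup_{t\le T}\ \Ee\Big|\int_0^t\big(\kappa_\theta-b(A'_\theta,z_\theta,P_\theta,0)\big)d\theta\Big| .
\]
The \emph{distance} between two candidates is $\Ee\sup_t|z_t-\tilde z_t|+\Ee\int_0^T|y_t-\tilde y_t|dt$.

The exponential moments of $\sup_t|z_t|$, and the moments of $\sup_t|P_t|$ and $\sup_t1/\xi_t$, are bounded uniformly over all candidates. Since $P$ is a martingale, we also have
\begin{equation}\label{modulus}
\Ee\int_0^T\big(|z_t-z_{t_k}|^2+|P_t-P_{t_k}|^2\big)dt\le Ch .
\end{equation}

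We return to the perturbation \eqref{pert}. Until the end of Lemma \ref{key}, constants may depend on $\eps$ and $\gamma$, but not on $h$. The averaged drift
\[
b_k(z,P)=\int_H b(\hat A_k,z,P,\eta)\,\gamma(\eta)\,d\eta
\]
is bounded by $\Lambda$ and satisfies
\begin{equation}\label{lip}
|b_k(z,P)-b_k(z',P')|\le C\big(|z-z'|+|P-P'|_z\big).
\end{equation}
To see this, write $b^i_k=\lambda\chi(q)(n^i(X)e^{-q^i}-1)$, where $(\lambda,\sigma,x)=\hat A_k$ and
\[
n^i(X)=e^{\ell_i(X^i)}\int_H\exp\big(\sigma(Y(\hat A_k,X'))-\ell_i(Y^i(\hat A_k,X'))\big)\,\gamma(X'-X)\,dX' .
\]
The function $n^i$ and its gradient are bounded, since the derivative of the integral falls on $\gamma$. So $b_k$ is a Lipschitz function of $(z,\log\xi,X)$. As $b_k$ is bounded, it suffices to prove \eqref{lip} when its right side is small and $|q|\le C_0+1$ at one of the two points. At that point $z=\ell(X)+(\log\xi)\one-q$, so $\log\xi-\bar s(z)$ and $X-\bar x(z)$ are bounded. Near such a point, $P\mapsto(\log\xi,X)$ is uniformly Lipschitz for $|\cdot|_z$. This proves \eqref{lip}.

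We now use the oscillating beliefs. Let $N^i_t=\eps\int_0^tr^i(\theta/h)dW^1_\theta$. The increments $N_{t_{k+1}}-N_{t_k}$ are independent Gaussian vectors with covariance $\eps^2h\,\mathrm{Id}$. By the choice of the $r^i$, they are independent of $\Wc_J$. Set
\[
\zeta^i_{k+1}=\hat\beta^i_k\cdot(W_{t_{k+1}}-W_{t_k})-\tfrac h2\big(|\hat\beta^i_k|^2+\eps^2\big)+N^i_{t_{k+1}}-N^i_{t_k},
\qquad \Xi_{k,j}=\zeta_{k+1}+\dots+\zeta_j .
\]
Write $\Ee_k=\Ee[\,\cdot\,|\Fc_{t_k}]$. For each $a$, $\Ee_k[e^{a|\Xi_{k,j}|}]$ is bounded uniformly in $h,k,j$. Starting from $u_J(z)=\Phi(z,\hat E)$, define backwards
\begin{equation}\label{scheme}
v_k(z)=\Ee_k\big[u_{k+1}(z+\zeta_{k+1})\big],\qquad f_k(z)=b_k(z,v_k(z)),\qquad u_k(z)=v_k\big(z+hf_k(z)\big).
\end{equation}
These random functions are $\Wc_k$-measurable, because $\Ee_k$ only integrates out the next Gaussian increments. For a locally Lipschitz random function $v$, let $[v]$ be the essential supremum of $|\nabla v(z)|_z$ over $(\omega,z)$. By \eqref{norm},
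\begin{equation}\label{mvt}
|v(z)-v(z')|_z\le[v]\,e^{C|z-z'|}|z-z'| .
\end{equation}

\begin{Lem}\label{field}
We have $[v_k]+[u_k]\le C$ and $|u_k(z)-v_k(z)|_z\le Ch$. The functions $f_k$ are $C$-Lipschitz.
\end{Lem}

\begin{proof}
We argue by backward induction on $k$. Iterating \eqref{scheme} gives
\[
v_k(z)=\Ee_k\big[\Phi(z+\Xi_{k,J},\hat E)\big]+\sum_{k<j<J}\Ee_k\big[(u_j-v_j)(z+\Xi_{k,j})\big].
\]
By \eqref{norm}, the gradient of the first term is bounded in $|\cdot|_z$. Conditionally on $\Fc_{t_k}\vee\Wc_J$, the function $u_j-v_j$ is known, and $\Xi_{k,j}$ is Gaussian with covariance $\eps^2(t_j-t_k)\mathrm{Id}$. Differentiating the Gaussian density, the gradient of the $j$th term is
\[
\Ee_k\Big[(u_j-v_j)(z+\Xi_{k,j})\otimes\frac{N_{t_j}-N_{t_k}}{\eps^2(t_j-t_k)}\Big].
\]
By \eqref{mvt}, $|(u_j-v_j)(z')|_{z'}\le Ch[v_j]$ for all $z'$. With \eqref{norm} and the Cauchy--Schwarz inequality, we obtain a constant $C_3$ such that
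\[
[v_k]\le C_3+C_3\sum_{k<j<J}\frac{h\,[v_j]}{\sqrt{t_j-t_k}} .
\]
We have $\sum_{l\ge1}he^{-alh}(lh)^{-1/2}\le\sqrt{\pi/a}$. If $C_3\sqrt{\pi/a}\le1/2$, the induction therefore gives $[v_k]\le2C_3e^{a(T-t_k)}$. The other statements follow from \eqref{lip}, \eqref{scheme} and \eqref{mvt}.
\end{proof}

By \eqref{cont}, we can choose $\delta_h\in(0,h^2]$ such that the left side of \eqref{cont}, computed for $\ec'$ and $\ec^h$, is at most $h$ whenever $\|\ec'-\ec^h\|\le\delta_h$. We call a candidate \emph{$h$-close} if its economy is within $\delta_h$ of $\ec^h$.

\begin{Lem}\label{key}
As $h\to0$, the following hold.
\begin{enumerate}
\item[(1)] There are candidates with economy $\ec^h$ and $X_0=0$ whose defect tends to zero.
\item[(2)] The distance between two $h$-close candidates, with defects at most $\delta_h$ and $|y_*-\tilde y_*|\le\delta_h$, tends to zero uniformly over such pairs.
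\end{enumerate}
\end{Lem}

\begin{proof}
Take any $h$-close candidate $(\ec',y_*,\kappa)$ for each $h$. As the choice is arbitrary, the limits below are uniform over such candidates. Put
\[
\hat\kappa_k=\frac1h\int_{t_k}^{t_{k+1}}\kappa_t\,dt,\qquad \hat z_0=\ell(y_*),\qquad \hat z_{k+1}=\hat z_k+h\hat\kappa_k+\zeta_{k+1}.
\]
Then $\hat z_k$ is $\Fc_{t_k}$-measurable. In the economy $\ec^h$,
\[
R^{h,i}_t=R^i_t+N^i_t-\tfrac12\eps^2t-\eps\int_0^tr^i(\theta/h)\,(\beta^{i,\Ff}_\theta)^1\,d\theta .
\]
The last term tends to zero uniformly in $t$, because $r^i$ is periodic with mean zero. Hence $\max_k|\hat z_k-z_{t_k}|\to0$ in probability.

\emph{Step 1: averaging.} Let $\tilde A_t$ be $A'_t$ with $x'_t$ replaced by $x'_t+\eta(t/h)$. Then $d_\Ac(\tilde A_t,A_t)=d_\Ac(A'_t,A^h_t)$ and $y_t=Y(\tilde A_t,X_t+\eta(t/h))$. By \eqref{modulus} and Lemma \ref{aver},
\begin{equation}\label{yconv}
y_t-Y\big(\hat A_k,X_{t_k}+\eta(t/h)\big)\longrightarrow0\quad\text{in measure}.
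\end{equation}
The formula for $b$ is continuous in $(A,y,z,\log\xi,X)$, and these arguments are tight. So the bounded difference $b(A'_t,z_t,P_t,0)-b(\hat A_k,\hat z_k,P_{t_k},\eta(t/h))$ tends to zero in measure. Integrating over each period, we get
\begin{equation}\label{avg}
\sum_{k<J}\Ee\Big|\int_{t_k}^{t_{k+1}}b(A'_t,z_t,P_t,0)\,dt-h\,b_k(\hat z_k,P_{t_k})\Big|=o(1).
\end{equation}

\emph{Step 2: comparison with \eqref{scheme}.} Define
\[
\Delta_k=\hat\kappa_k-f_k(\hat z_k),\qquad \Delta'_k=b_k(\hat z_k,P_{t_k})-f_k(\hat z_k).
\]
Both are bounded by $2\Lambda$. By \eqref{scheme}, $u_j(\hat z_j)=\Ee_j[u_{j+1}(\hat z_{j+1}-h\Delta_j)]$. Summing over $j\ge k$ gives
\[
P_{t_k}-u_k(\hat z_k)=\Ee_k\big[\Phi(z_T,E'^{\,\Ff})-\Phi(\hat z_J,\hat E)\big]
+\sum_{j=k}^{J-1}\Ee_k\big[u_{j+1}(\hat z_{j+1})-u_{j+1}(\hat z_{j+1}-h\Delta_j)\big].
\]
We measure each term in $|\cdot|_{\hat z_k}$. The variable inside the first expectation tends to zero in probability and has bounded moments. So the first term tends to zero in $L^2$, uniformly in $k$. By Lemma \ref{field}, \eqref{norm} and \eqref{mvt}, the $j$th term is at most
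\[
Ch\,\Ee_k\big[e^{C|\hat z_{j+1}-\hat z_k|}|\Delta_j|\big]\le Ch\,\big(\Ee_k|\Delta_j|^2\big)^{1/2}.
\]
By \eqref{lip} and Lemma \ref{field}, $|\Delta'_k|\le C|P_{t_k}-u_k(\hat z_k)|_{\hat z_k}+Ch$. Therefore, uniformly in $k$,
\begin{equation}\label{back}
\Ee|\Delta'_k|^2\le o(1)+Ch\sum_{j\ge k}\Ee|\Delta_j|^2 .
\end{equation}

\emph{Step 3: proof of (1).} In the economy $\ec^h$, and for any $y_*\in H$, define $\kappa$ recursively by $\kappa_t=f_k(\hat z_k)$ on $(t_k,t_{k+1}]$. Since the $f_k$ are Lipschitz, $y_*\mapsto y_*-X_0$ is continuous. It takes values in the ball of radius $C_2$, so it has a fixed point there. This gives a candidate with $X_0=0$ and $\Delta_k=0$ for all $k$. By \eqref{back}, $b_k(\hat z_k,P_{t_k})-\hat\kappa_k=\Delta'_k$ tends to zero in $L^2$, uniformly in $k$. By \eqref{avg}, the defect tends to zero.

\emph{Step 4: proof of (2).} If the defect is at most $h^2$, then
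\[
\sum_{k<J}\Ee\Big|h\hat\kappa_k-\int_{t_k}^{t_{k+1}}b(A'_t,z_t,P_t,0)\,dt\Big|\le2Th .
\]
With \eqref{avg} and boundedness, this gives $h\sum_k\Ee|\Delta_k-\Delta'_k|^2=o(1)$. By \eqref{back}, the sums $\Sigma_k=h\sum_{j\ge k}\Ee|\Delta_j|^2$ satisfy $\Sigma_k\le o(1)+Ch\sum_{j\ge k}\Sigma_j$. The discrete Gronwall lemma, for small $h$, yields $\Sigma_0=o(1)$.

Now take two candidates as in (2), and mark the second with a tilde. Each satisfies the recursion
\[
\hat z_{k+1}=\hat z_k+hf_k(\hat z_k)+h\Delta_k+\zeta_{k+1},
\]
with the same Lipschitz functions $f_k$ and the same noise. So the two sequences differ by at most $C|y_*-\tilde y_*|+Ch\sum_k(|\Delta_k|+|\tilde\Delta_k|)$. Since $\kappa,\tilde\kappa$ are bounded and both economies are within $\delta_h$ of $\ec^h$, it follows that $\Ee\sup_t|z_t-\tilde z_t|\to0$. By \eqref{before}, $X-\tilde X\to0$ in measure. Lemma \ref{aver}, with $\hat X_k=X_{t_k}$, now shows that \eqref{yconv} also holds with $\tilde y$ in place of $y$. Hence $y-\tilde y\to0$ in measure, and in $L^1$ by the moment bounds.
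\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathscr O_n$ be the set of $\ec\in\Es$ for which some $\delta>0$ has the following property. Any two candidates with economies within $\delta$ of $\ec$, defects at most $\delta$ and $|y_*-\tilde y_*|\le\delta$ are at distance at most $1/n$.

This set is open, since $\delta/2$ works for every economy within $\delta/2$ of $\ec$. By Lemma \ref{key}(2), it contains $\ec^h$ for each $\ec\in\Ds$, each small $\eps$ and all sufficiently small $h$. So it is dense. By Baire's theorem, $\bigcap_n\mathscr O_n$ is a dense $G_\delta$.

Let $\ec$ belong to this intersection. By Lemma \ref{key}(1) and the density of $\Ds$, there are candidates $(\ec^j,y^j_*,\kappa^j)$ with $\ec^j\to\ec$, $X^j_0=0$ and defects tending to zero. Passing to a subsequence, we may assume $y^j_*\to y_*$. By the definition of the sets $\mathscr O_n$, these candidates form a Cauchy sequence. So $z^j$ converges uniformly in probability to some $z$, and $y^j$ converges in measure to some predictable $y$.

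By \eqref{cont}, the processes $\int_0^\cdot\kappa^j_td t$ converge to an adapted $\Lambda$-Lipschitz process, which we write as $\int_0^\cdot\kappa_tdt$. Then $z$ is given by \eqref{before} for $(\ec,y_*,\kappa)$, the martingales $P^j$ converge to the corresponding $P$, and $X_0=0$. Since $A^j\to A$ in measure, the identities $x^j_t(y^j_t)=X^j_t$ pass to the limit.

Finally, $b(A^j_t,z^j_t,P^j_t,0)$ is bounded and is a continuous function of $(A^j_t,y^j_t,z^j_t,P^j_t)$. So it converges in $L^1$ to the right side of the second equation in \eqref{system}, with $\chi_t=\chi(q(z_t,P_t))$. As the defects tend to zero, this limit equals $\kappa$. Theorem \ref{dec}(1) now gives $\chi_t=1$, and Theorem \ref{dec}(2) gives an equilibrium.
\end{proof}

\begin{Rem}
The equilibrium is adapted to the given filtration and uses only the given assets. Genericity refers to endowments and beliefs together. By the Kuratowski--Ulam theorem, for generic beliefs an equilibrium exists for generic endowments. The theorem says nothing about a prescribed profile of beliefs.
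\end{Rem}

\subsection{Example: an economy without equilibrium}

We take $d=1$, $I=3$, common beliefs $\beta^i=0$ and a constant intensity $\lambda>0$.

\begin{Thm}\label{counter}
There are smooth utility functions with absolute risk aversion in $[1/2,2]$, and bounded endowments, for which no equilibrium exists.
\end{Thm}

For $K$ large, this economy belongs to $\Es$. Its endowments depend on the default date through the van der Waerden type function
\[
g(t)=\sum_{m\ge0}2^{-m}\,\mathrm{dist}(16^mt,\mathbb Z)\in[0,1].
\]

\begin{Lem}\label{rough}
If $V$ and $V'$ are continuous $\Ff$-semimartingales, then $\{V'_t=g(t)V_t,\ V_t\ne0\}$ is $dt\otimes d\Pp$-null.
\end{Lem}

\begin{proof}
Let $h_n=16^{-n-1}$, and consider $g(t\pm h_n)-g(t)$. The terms with $m>n$ vanish. For one choice of sign, the term $m=n$ has modulus $2^{-n}/16$. The terms with $m<n$ add up to at most one seventh of this. So $\max_\pm|g(t\pm h_n)-g(t)|\ge2^{-n}/20$ for all $t$ and $n$.

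Extend $V$ and $V'$ as constants outside $[0,T]$. By localization, we may assume that their quadratic variations and the variations of their drifts are bounded. Then $\Ee\int_0^T|V_{t\pm h}-V_t|^2dt=O(h)$, and likewise for $V'$. Since $\sum_n4^nh_n<\infty$, the increments of $V$ and $V'$ from $t$ to $t\pm h_n$ are $o(2^{-n})$ a.e.

Fix $\omega$, and let $F=\{t:V'_t=g(t)V_t\}$. Translations are continuous in $L^1$. So, along a subsequence, almost every $t\in F$ satisfies $t\pm h_n\in F$ for large $n$. For almost every such $t$, $V_t\,(g(t\pm h_n)-g(t))=o(2^{-n})$ along this subsequence, which forces $V_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Write $\vartheta=\tau\wedge T$ and $\bar E=(E^1+E^2+E^3)/3$.

\emph{Step 1: necessary conditions.} Suppose that the endowments are bounded and that
\begin{equation}\label{hyp}
|\ell_i(x)-x|\le1,\qquad |E^i-\bar E|\le K_0,\qquad \Ee[e^{-\bar E}|\Gc_\vartheta]=1 .
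\end{equation}
Normalize $U_i(\infty)=0$, so that $U_i'(x)$ and $-U_i(x)$ lie between $e^{-x-1}$ and $e^{-x+1}$. Consider an equilibrium, with gains $X^i=\int\pi^i dS$ and consumptions $c^i=X^i_T+E^i$. Comparison with $\pi=0$ shows that $U_i'(c^i)$ is integrable. Let $Z^i_t=\Ee[U_i'(c^i)|\Gc_t]$, and let $w_t$ be the orthogonal projection of $(-\log Z^i_t)_i$ on $H$.

Let $\vartheta'$ be a stopping time up to which $S$ is bounded. Adding a small multiple of $1_{[0,\vartheta']}$ to $\pi^i$ and differentiating, we get $\Ee[Z^i_TS_{\vartheta'}]=0$. So $Z^iS$ is a local martingale, and the representation theorem gives
\begin{equation}\label{Z}
Z^i_t=Z^i_0\;\mathcal E\Big(-\int\mu\,dW\Big)_t\,e^{-\int_0^{t\wedge\tau}\kappa^i_\theta d\theta}\big(1+D_t\kappa^i_\tau/\lambda\big)
\end{equation}
for some $\Ff$-predictable $\kappa^i$. In particular $w$ is constant after $\vartheta$.

Agent $i$ may stop trading at time $t$ on any event of $\Gc_t$. Hence $\Ee[U_i(c^i)|\Gc_t]\ge\Ee[U_i(X^i_t+E^i)|\Gc_t]$. With $n_t=\Ee[e^{-\bar E}|\Gc_t]$, this gives $Z^i_t\le e^{3+K_0-X^i_t}n_t$. H\"older's inequality and market clearing give $Z^1_tZ^2_tZ^3_t\ge e^{-3}n_t^3$. Therefore
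\[
|\log Z^i_t+X^i_t-\log n_t|\le2K_0+9 .
\]
The process $X$ is continuous, and $n=1$ on $[0,\vartheta]$. So $\log Z^i_0$ and the jump of $\log Z^i$ at $\tau$ are bounded, and hence $\kappa^i$ is bounded a.e. By \eqref{Z}, $|w^i|\le r$ for a constant $r\ge2$ that depends only on $K_0,\lambda,T$. It follows that $X$ and $Z$ are bounded, and that $Z^jX^i$ is a martingale. Since $c=c(w_\vartheta,E)$, we obtain
\begin{equation}\label{nec}
\Ee[Z^j_\vartheta X^i_\vartheta]=0\quad\text{for all }i,j,\qquad
\Ee[\Phi(w_\vartheta,E)|\Gc_\vartheta]\ \text{ is proportional to }(1,X_\vartheta).
\end{equation}

\emph{Step 2: the economy.} Take smooth functions $\psi,\phi$ supported in $[-2,2]$. We require $\psi(y)=y$ on $[-1,1]$ and $|\psi(y)|<|y|$ elsewhere. We also require $0<\phi\le1$ on $(-1,1)$ and $\phi=0$ elsewhere. Let $\Gamma=\{\tau<T,\ W_\tau>0\}$. We construct an economy satisfying \eqref{hyp} in which the second condition of \eqref{nec} reads as follows, with all processes evaluated at $\vartheta$. Outside $\Gamma$ it is $X=w$, and on $\Gamma$ it is
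\begin{equation}\label{rel}
X^2-X^1=w^2-w^1+\phi(w^3),\qquad
X^3=w^3-\psi(w^3)+g(\tau)\big[\psi(w^2)-\psi(w^1)+\phi(w^3)\big].
\end{equation}
Put $a=(-\frac12,\frac12,0)$ and $a'=(-\frac12,-\frac12,1)$. Then \eqref{rel} says that $X=w+\sum_{k\le4}a_k\varphi_k(w^{i_k})$, where
\[
(\varphi_k)=(\psi,\psi,\psi,\phi),\qquad (i_k)=(1,2,3,3),\qquad (a_k)=\big(-g(\tau)a',\ g(\tau)a',\ -a',\ a+g(\tau)a'\big).
\]

Let $L(x)=(1+x)\log(1+x)+(1-x)\log(1-x)$. For small $\delta>0$, set $F_k=\delta\varphi_k$ for $k\le4$. For $k=4+i$, $i=1,2,3$, set $i_k=i$ and define $F_k$ by
\begin{equation}\label{cancel}
F_k+L(F_k)=-\sum_{l\le4,\ i_l=i}L(F_l),
\end{equation}
using the local inverse of $x+L(x)$ at $0$. Each $F_k$ is smooth, is supported in $[-2,2]$, and tends to zero in $C^1$ with $\delta$.

We use fifteen states: a state $j=0$, and the pairs $(k,\pm)$, $k\le7$, numbered $j=1,\dots,14$. For $j=(k,\pm)$ let $\Theta_j=\log(1\pm F_k)$. Fix $\delta\le1$ such that $|\Theta_j|,|\Theta_j'|\le1/10$. Let $\mathbf d_i\in H$ have $i$th coordinate $2$ and the others $-1$. Define transfers by $\mathbf t_0=0$ and
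\[
\mathbf t_{(k,\pm)}=\mp\frac{15}{2\delta}\,a_k\quad(k\le4),\qquad \mathbf t_{(k,\pm)}=\mp\tfrac12\,\mathbf d_{i_k}\quad(k>4).
\]
Their coordinates are bounded by $K_0=8/\delta$. This fixes the constant $r$ of Step 1.

Put $e_j=e_0-j(2r+5)$, where $e_0\in[0,3)$ is chosen so that the numbers $p_j=\exp(e_j)/15$ sum to one. The intervals $[e_j-r-1,e_j+r+1]$, $j\ge1$, are disjoint and lie to the left of $-r$. On the interval of $j=(k,\pm)$, define $\ell_{i_k}$ by
\[
\ell_{i_k}\big(e_j+y+2\Theta_j(y)\big)=e_j+y-\Theta_j(y),\qquad |y|\le r+1 .
\]
In all other cases put $\ell_i(x)=x$. Then $\ell_i$ is smooth, $1/2\le\ell_i'\le2$ and $|\ell_i(x)-x|\le1$.

On $\{\tau<T\}$, the variable $(W_T-W_\tau)/\sqrt{T-\tau}$ is standard Gaussian and independent of $\Gc_\tau$. Let the state $j$ be a function of it with law $(p_j)$, and set $E=1_\Gamma\,(e_j\one+\mathbf t_j)$. Then \eqref{hyp} holds.

Let $w\in H$ with $|w^i|\le r$. Outside $\Gamma$ we have $\Phi(w,0)=(1,w)$. On $\Gamma$, in the state $j=(k,\pm)$, substitution in the defining equations gives
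\[
c(w,E)=e_j\one+w+\Theta_j(w^{i_k})\,\mathbf d_{i_k},\qquad p_j\exp(s(w,E))=\big(1\pm F_k(w^{i_k})\big)/15 .
\]
In the state $0$ the same formulas hold with $\Theta=F=0$. So the first coordinate of $\Ee[\Phi(w,E)|\Gc_\vartheta]$ is $1$, and the second is
\[
w+\frac1{15}\sum_{k\le7}\Big(L\big(F_k(w^{i_k})\big)\,\mathbf d_{i_k}-2F_k(w^{i_k})\,\mathbf t_{(k,+)}\Big)=w+\sum_{k\le4}a_k\varphi_k(w^{i_k}),
\]
by \eqref{cancel}. This is \eqref{rel}.

\emph{Step 3: there is no trade before default.} Suppose that this economy has an equilibrium. We still evaluate all processes at $\vartheta$, and put $V=X^2-X^1$. Note that $Z^i-Z^j$ has the sign of $w^j-w^i$.

Suppose that $V\ne0$ and $V(w^2-w^1)\le0$. This can only happen on $\Gamma$, and with $-\phi(w^3)<w^2-w^1\le0$. Then $|w^3|<1$ and $|w^2-w^1|\le1$, so all $|w^i|\le1$, and \eqref{rel} gives $X^3=g(\tau)V$. Up to time $\tau$, the gains coincide with continuous $\Ff$-semimartingales. By Lemma \ref{rough} and (DH), this event has probability zero. Thus $V(Z^1-Z^2)>0$ a.s.\ on $\{V\ne0\}$, and \eqref{nec} gives $V=0$.

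On $\Gamma$, the bracket in \eqref{rel} now vanishes. Indeed, either $\phi(w^3)=0$ and $w^1=w^2$, or all $|w^i|\le1$ and the bracket equals $V$. It follows, both on and outside $\Gamma$, that $X^3\ne0$ implies $w^1=w^2=-w^3/2$ and $X^3w^3>0$. Thus $X^3(Z^1-Z^3)>0$ on $\{X^3\ne0\}$, and \eqref{nec} gives $X^3=0$. Hence $X_\vartheta=0$, and $w_\vartheta=0$ outside $\Gamma$.

\emph{Step 4: contradiction.} Let $Q^i_t=Z^i_0\exp(-\int_0^t(\lambda+\kappa^i_\theta)d\theta)$. By \eqref{Z}, the vector $Z_\vartheta$ is proportional to $Q_T$ on $\{\tau>T\}$, and to the derivative $\dot Q_\tau$ on $\{\tau\le T\}$. Fix $i,j$. The process $B=Q^i-Q^j$ is $\Ff$-adapted and Lipschitz, with a deterministic constant $C'$. By Step 3 and (DH), $B_T=0$ a.s., and $\dot B_t=0$ a.e.\ on $\{W_t\le0\}$.

For $t<t+h<T$, the event that $W\le0$ on $[t+h,T]$ has positive conditional probability given $\Fc_t$. On this event $|B_t|\le C'h$. Since $B_t$ is $\Fc_t$-measurable and $h$ is arbitrary, $B_t=0$ a.s. Therefore $\dot B=0$ a.e., and $w_\vartheta=0$ on $\Gamma$ as well. By \eqref{rel}, $V=\phi(0)>0$ on $\Gamma$. As $\Pp[\Gamma]>0$, this contradicts Step 3.
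\end{proof}

\begin{Rem}
The volatility is constant here, so the failure is not the drop in rank of Hart's example. It comes from the lack of convexity of the set of after-default equilibria. Harris, Reny and Robson \cite{HRR} met a related obstruction in dynamic games.
\end{Rem}

\section{Conclusion}

We have extended the before-default and after-default decomposition from one investor to a market of interacting agents. For utilities with absolute risk aversion bounded above and away from zero, it settles the existence question in the default model: equilibria exist for generic endowments and beliefs, and they do not always exist.

Some questions lie outside these results. We do not know whether existence is generic in the endowments alone when beliefs are common. For power utilities on the half-line, marginal utilities after default need not be bounded, and the bound of Theorem \ref{dec} must be replaced. Successive defaults and uninsurable Brownian risks also remain to be treated.

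\begin{thebibliography}{99}\small
\bibitem{AR} Anderson R. and R. Raimondo (2008): Equilibrium in continuous-time financial markets: endogenously dynamically complete markets. \emph{Econometrica} 76, 841--907.
\bibitem{BMO} Bahlali K., Mezerdi B. and Y. Ouknine (2001): Some generic properties in backward stochastic differential equations with continuous coefficient. \emph{Monte Carlo Methods Appl.} 7, 15--19.
\bibitem{Ba} Basak S. (2000): A model of dynamic equilibrium asset pricing with heterogeneous beliefs and extraneous risk. \emph{J. Econ. Dynam. Control} 24, 63--95.
\bibitem{BC} Basak S. and D. Cuoco (1998): An equilibrium model with restricted stock market participation. \emph{Rev. Financ. Stud.} 11, 309--341.
\bibitem{CL} Choi J.H. and K. Larsen (2015): Taylor approximation of incomplete Radner equilibrium models. \emph{Finance Stoch.} 19, 653--679.
\bibitem{CH} Cuoco D. and H. He (2001): Dynamic aggregation and computation of equilibria in finite-dimensional economies with incomplete financial markets. \emph{Ann. Econ. Finance} 2, 265--296.
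\bibitem{De} Debreu G. (1970): Economies with a finite set of equilibria. \emph{Econometrica} 38, 387--392.
\bibitem{Del} Delarue F. (2002): On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case. \emph{Stochastic Process. Appl.} 99, 209--286.
\bibitem{DS} Duffie D. and W. Shafer (1985, 1986): Equilibrium in incomplete markets, I and II. \emph{J. Math. Econ.} 14, 285--300, and 15, 199--216.
\bibitem{EJJ} El Karoui N., Jeanblanc M. and Y. Jiao (2010): What happens after a default: the conditional density approach. \emph{Stochastic Process. Appl.} 120, 1011--1032.
\bibitem{ESX} Escauriaza L., Schwarz D. and H. Xing: Radner equilibrium and systems of quadratic BSDEs with discontinuous generators. arXiv:2008.03500.
\bibitem{GLL} Guasoni P., Larsen K. and G. Leoni: Existence of an equilibrium with limited stock market participation and power utilities. arXiv:2402.07185.
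\bibitem{HRR} Harris C., Reny P. and A. Robson (1995): The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization. \emph{Econometrica} 63, 507--544.
\bibitem{Ha} Hart O. (1975): On the optimality of equilibrium when the market structure is incomplete. \emph{J. Econ. Theory} 11, 418--443.
\bibitem{JP} Jiao Y. and H. Pham: Optimal investment with counterparty risk: a default-density modeling approach. arXiv:0903.0909.
\bibitem{KXZ} Kardaras C., Xing H. and G. \v Zitkovi\'c: Incomplete stochastic equilibria for dynamic monetary utility. arXiv:1505.07224.
\bibitem{Ku} Kusuoka S. (1999): A remark on default risk models. \emph{Adv. Math. Econ.} 1, 69--82.
\bibitem{LY} Lasota A. and J. Yorke (1973): The generic property of existence of solutions of differential equations in Banach space. \emph{J. Differential Equations} 13, 1--12.
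\bibitem{MPY} Ma J., Protter P. and J. Yong (1994): Solving forward-backward stochastic differential equations explicitly: a four step scheme. \emph{Probab. Theory Related Fields} 98, 339--359.
\bibitem{MQ} Magill M. and M. Quinzii (1996): \emph{Theory of Incomplete Markets}, Vol. 1. MIT Press.
\bibitem{Ne} Negishi T. (1960): Welfare economics and existence of an equilibrium for a competitive economy. \emph{Metroeconomica} 12, 92--97.
\bibitem{WZ} Weston K. and G. \v Zitkovi\'c (2020): An incomplete equilibrium with a stochastic annuity. \emph{Finance Stoch.} 24, 359--382.
\bibitem{XZ} Xing H. and G. \v Zitkovi\'c (2018): A class of globally solvable Markovian quadratic BSDE systems and applications. \emph{Ann. Probab.} 46, 491--550.
\bibitem{Zi} \v Zitkovi\'c G. (2012): An example of a stochastic equilibrium with incomplete markets. \emph{Finance Stoch.} 16, 177--206.
\end{thebibliography}

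\end{document}
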